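\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Elastic flow of networks: a stable singularity at the triple junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence theory for the elastic flow of networks requires that the tangents at a junction are not collinear. We prove that this condition is lost in finite time for a nonempty \emph{open} set of planar triods, while the lengths of all three curves stay bounded away from zero. The result holds for arbitrary end-points and arbitrary positive length weights, and no symmetry is imposed. The singularity is asymptotically self-similar with an explicit profile: the angle at the junction closes like $(T-t)^{1/4}$, and the speed of the junction blows up like $(T-t)^{-3/4}$. The main step is to show that the only non-decaying modes of the profile are the four generated by symmetries. The geometric problem is then treated by an iteration over scales in weighted H\"older spaces.
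\end{abstract}

\tableofcontents

\section{Introduction}

A planar triod $\Gamma=\{f_1,f_2,f_3\}$ consists of three regular curves $f_i:[0,1]\to\R^2$ that start at a common point, the junction, and end at given points $P_1,P_2,P_3$. For weights $\lambda_i>0$ its penalized elastic energy is
\[
\mathcal E_\lambda(\Gamma)=\sum_{i=1}^3\int\Big(\frac12|\vec\kappa_i|^2+\lambda_i\Big)\,ds ,
\]
where $\vec\kappa_i=\pa_s^2f_i$ is the curvature vector. Writing $\nabla_s$ for the normal part of $\pa_s$, the $L^2$-gradient flow of $\mathcal E_\lambda$ is
\begin{equation}\label{flow}
(\pa_tf_i)^\perp=-\nabla_s^2\vec\kappa_i-\tfrac12|\vec\kappa_i|^2\vec\kappa_i+\lambda_i\vec\kappa_i ,
\end{equation}
with the natural boundary conditions
\begin{equation}\label{bc}
\left\{\begin{aligned}
&f_i=P_i,\quad\vec\kappa_i=0&&\text{at the end-points},\\
&f_1=f_2=f_3,\quad\vec\kappa_i=0,\quad\textstyle\sum_i(\nabla_s\vec\kappa_i-\lambda_i\pa_sf_i)=0&&\text{at the junction}.
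\end{aligned}\right.
\end{equation}

For closed curves the elastic flow exists for all times \cite{DKS}. For networks it was studied numerically in \cite{BGN}. Short-time existence was proved by Garcke, Menzel and Pluda \cite{GMP1} in the plane, and by Dall'Acqua, Lin and Pozzi \cite{DLP} in any dimension and for junctions of any order. Both results need the \emph{non-collinearity condition}
\begin{equation}\tag{NC}
nc:=1-\prod_{i<j}|\langle\pa_sf_i,\pa_sf_j\rangle|>0\quad\text{at the junction}.
\end{equation}
The long-time results \cite[Thm.~1.1]{DLPlong} and \cite[Thm.~1.3]{GMP2} are conditional: the flow continues smoothly as long as $nc$ and the three lengths are bounded away from zero. Alternatives of the same kind hold for curves with an end sliding on a line \cite{Diana} and for network flows of higher order \cite{BP}. The question whether these quantities can be controlled is raised in \cite{DLPlong}. Simulations by N\"urnberg in which the junction angles tend to zero are reported in the survey \cite{MPP}, and the phenomenon is taken up in its list of open questions.

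Collinearity of three tangents is a condition of codimension two. One might therefore hope that (NC) can be removed from the long-time results for generic initial data. We show that it cannot, and we describe how the singularity forms. To our knowledge neither a stable singularity nor the asymptotic shape of a degenerating junction was known for this flow.

\subsection{Main results}

\begin{defi}
A triod of class $C^{4,1/2}$ is \emph{admissible} if it satisfies \eqref{bc} and (NC), if $\nabla_s^2\vec\kappa_i=0$ at the end-points, and if at the junction the three vectors $-\nabla_s^2\vec\kappa_i$ are the normal components of one vector.
\end{defi}

These are the hypotheses of \cite[Thm.~1.2]{DLP}. That theorem gives a solution of \eqref{flow}, \eqref{bc} which is of parabolic H\"older class $4+\frac12$ up to $t=0$ and smooth for $t>0$. A \emph{maximal solution} is a solution of this regularity which satisfies (NC) and cannot be extended.

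After relabelling the curves we may assume that
\[
\Lambda:=\lambda_1+\lambda_2-\lambda_3>0 .
\]
This includes the case of equal weights. In Lemma \ref{profile} we construct a number $\beta\approx1.2696$ and an explicit entire function $U$ such that
\[
U''''+\xi U'-2U=0,\qquad U(-\beta)=U''(-\beta)=0,\qquad U(\xi)-\xi^2\to0\ \text{ as }\xi\to+\infty,
\]
and $U'(-\beta)<0<U'''(-\beta)$. We define $A>0$ and the \emph{profile} $\bU$ by
\begin{equation}\label{defA}
2A^2U'(-\beta)U'''(-\beta)+\Lambda=0,\qquad\bU=(AU,-AU,0).
\end{equation}

\begin{teo}[Stable loss of non-collinearity]\label{main}
Let $P_1,P_2,P_3\in\R^2$, and let $\lambda_1,\lambda_2,\lambda_3>0$ with $\Lambda>0$. There is a nonempty set $\mathcal O$ of admissible triods, relatively open in $C^{4,1/2}$ and containing smooth triods, such that every maximal solution starting in $\mathcal O$ has a finite existence time $T$. Moreover, with $r=(4(T-t))^{1/4}$, the following holds as $t\nearrow T$.
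\begin{enumerate}
\item The lengths stay bounded away from zero and the curvatures stay bounded.
\item There are a point $O_*$ and a unit vector $e$ such that the junction $O(t)$ satisfies
\[
O(t)=O_*-\beta re+o(r),\qquad O'(t)=\beta r^{-3}(e+o(1)).
\]
\item Near the junction the curves are graphs $x\mapsto O(t)+xe+y_i(t,x)e^\perp$, over $x\ge0$ for $i=1,2$ and over $x\le0$ for $i=3$, and
\[
r^{-2}y_i(t,r\xi)\to\bU_i(\xi-\beta)\quad\text{in $C^4$ on bounded intervals}.
\]
\end{enumerate}
In particular $nc\to0$. At the junction, the angle between $f_1$ and $f_2$ is asymptotic to $2A|U'(-\beta)|\,r\approx0.863\sqrt\Lambda\,r$, and $|\nabla_s\vec\kappa_1|$ is asymptotic to $AU'''(-\beta)/r$.
\end{teo}

\begin{rem}
Since $U$ changes sign, the first two curves cross near the junction and bound a small lens, which collapses at time $T$. The initial triods are thus immersed, as in \cite{DLP,DLPlong}, and we make no claim about embedded ones. The theorem says that the collapse of the lens also forces the third tangent into line. Planar solutions solve the flow in every $\R^n$, but stability is asserted only under planar perturbations.
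\end{rem}

\subsection{Structure of the article}

In Section \ref{sec:model} we introduce the free boundary problem that governs an almost collinear junction, construct the profile, and state its linear stability. Self-similar solutions of the same linear equation, with other conditions at a moving contact point, appear in \cite{PG}. Linear stability is proved in Section \ref{sec:lin}. In Section \ref{sec:geo} we pass to the geometric problem. Iterating over scales and removing unstable modes by symmetries is a familiar strategy for the semilinear heat equation, see \cite{BK,MZ}. The appendix contains the estimates for one special function.

The proof uses the values of some explicit convergent series and the positivity of one $6\times6$ matrix. These values are displayed, with an error of at most two units in the last digit, and the inequalities leave room for this error.

\section{The model problem}\label{sec:model}

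Throughout, $\alpha=\frac14$, $\jb x=(1+x^2)^{1/2}$ and $(\varsigma_1,\varsigma_2,\varsigma_3)=(1,1,-1)$. Suppose that the curves are graphs of functions $u_i$ with small slope, defined on $x\ge a(t)$ for $i=1,2$ and on $x\le a(t)$ for $i=3$. We shall see in Section \ref{sec:geo} that the leading part of \eqref{flow}, \eqref{bc} is
\begin{equation}\label{model}
\left\{\begin{aligned}
&\pa_tu_i+u_i''''=0,\\
&u_1=u_2=u_3,\quad u_i''=0,\quad\textstyle\sum_i\varsigma_iu_i'''=0,\quad\sum_i\varsigma_iu_i'u_i'''+\Lambda=0\quad\text{at }x=a(t).
\end{aligned}\right.
\end{equation}
This problem is invariant under translations in $x$ and $t$, and under adding one affine function to all $u_i$.

\subsection{The profile}

\begin{lemma}\label{profile}
There are $\beta=1.26959$ and an entire solution $U$ of $U''''+\xi U'-2U=0$ with $U(-\beta)=U''(-\beta)=0$, such that $U-\xi^2$ and all its derivatives decay exponentially as $\xi\to+\infty$. Moreover
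\[
U'(-\beta)=-0.6248,\qquad U'''(-\beta)=1.6786,\qquad\rho:=-U'''(-\beta)/U'(-\beta)=2.6866 .
\]
\end{lemma}

\begin{proof}
By Hankel's formula,
\[
W(y):=\sum_{k\ge0}\frac{y^k}{k!\,\Gamma(\frac32-\frac k4)}=\frac2{\pi\ii}\int e^{yp+p^4}p^{-3}\,dp ,
\]
where the contour runs from $\infty e^{-\ii\pi/4}$ to $\infty e^{\ii\pi/4}$ within $\Re p\ge1$. The series shows that $W(-\sqrt2\xi)$ solves the differential equation, as does $\xi^2$. The integral gives the decay. The function $y^2W''-2W$ is negative at $1.79546$ and positive at $1.79548$. At a zero $y_*$ between these points,
\[
W'=4.8644,\qquad W''=3.5935,\qquad W'''=2.1327 .
\]
Take $\beta=y_*/\sqrt2$ and $U(\xi)=\xi^2-W(-\sqrt2\xi)/W''(y_*)$.
\end{proof}

We denote the time variable of the model by $\tau$ and put $s=(1-4\tau)^{1/4}$. By \eqref{defA}, the function
\[
u^*(\tau,x)=s^2\bU(x/s)
\]
solves \eqref{model} with junction at $-\beta s$.

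\subsection{The linear system}

Let $(u,a)$ be close to this solution. Suppose that it satisfies \eqref{model} with a right-hand side $f$ in the equation and right-hand sides $g_1,g_2$ in the last two boundary conditions. Fix $\zeta\in C_c^\infty(-4,4)$ with $\zeta=1$ on $[-2,2]$. Following the splitting of \cite{BHL}, we set
\begin{equation}\label{chart}
\delta=a+\beta s,\qquad v(\tau,x)=u(\tau,x+\delta\zeta(x))-u^*(\tau,x)-\delta\zeta(x)\,\pa_xu^*(\tau,x),
\end{equation}
and $v^\pm=\frac12(v_1\pm v_2)$. The concurrency condition gives
\begin{equation}\label{delta}
\delta=-\frac{v^-(\tau,-\beta s)}{AsU'(-\beta)} .
\end{equation}
Using $U''''(-\beta)=\beta U'(-\beta)$, we obtain the following system, with boundary conditions at $x=-\beta s$:
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\pa_\tau v+v''''=\tilde f,\\
&v^+=v_3,\quad(v^+)''=v_3''=0,\quad2(v^+)'''-v_3'''=\tilde g_1,\\
&(v^-)''+\rho s^{-2}v^-=0,\quad(v^-)'''-\rho s^{-2}(v^-)'-\beta s^{-3}v^-=\tilde g_2 .
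\end{aligned}\right.
\end{equation}
Here
\begin{equation}\label{rhs}
\tilde f=f(\tau,x+\delta\zeta)+Q_0,\qquad\tilde g_1=g_1,\qquad\tilde g_2=\frac{g_2}{2AsU'(-\beta)}+Q_1 .
\end{equation}
The term $Q_0$ is a smooth function of $\tau,x$ and $(\delta,\pa_\tau\delta,v',\dots,v'''')$, and is supported in $|x|\le4$. The term $Q_1$ is a smooth function of $\tau$ and of the boundary values $(\delta,v',v''')$. Both vanish to second order in the unknowns.

\paragraph{Function spaces.}
For a function on the three half-lines, let $|\cdot|_k$ be the supremum over $x_0$ of $\jb{x_0}^{7/4}$ times its $C^{k,\alpha}$-norm on $|x-x_0|\le1$. If the function depends on time, we use the parabolic norm $C^{\frac{k+\alpha}4,k+\alpha}$ instead. Let $X$ be the space of triples $v$ on $[-\beta,\infty)$, $[-\beta,\infty)$, $(-\infty,-\beta]$ with $v'''\to0$ at infinity and
\[
\|v\|_X:=\sum_{k=0}^3|v^{(k)}(-\beta)|+|v''''|_0<\infty .
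\]
Thus $v'''=O(\jb x^{-3/4})$ and $v''=O(\jb x^{1/4})$. Note that $\bU\in X$. For time-dependent $v$ with initial value $v^0\in X$ we put
\[
\tn v=\|v^0\|_X+|v-v^0|_4 ,
\]
where $v^0$ is extended across $-\beta$ by its Taylor polynomial of degree four, multiplied by a cut-off. The norm $\|g\|$ of boundary data is that of $C^{\frac{1+\alpha}4}$.

\begin{lemma}\label{schauder}
Let $\theta\in(0,1)$. On any time interval $[0,\tau_1]$ with $s(\tau_1)\ge\theta$, and for data satisfying the compatibility conditions of order zero, \eqref{lin} has a unique solution with $\tn v<\infty$. It satisfies
\[
\tn v\le C(\theta)\big(\|v^0\|_X+|\tilde f|_0+\|\tilde g\|\big).
\]
\end{lemma}

\begin{proof}
Move the boundary to the origin by a translation, and reflect the third half-line. Then $\jb x^{7/4}(v-v^0)$ solves a parabolic system with smooth bounded coefficients and principal part $\pa_\tau+\pa_x^4$. The principal boundary conditions are the second line of \eqref{lin} and $(v^-)''=(v^-)'''=0$.

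Let $w$ be a decaying solution of $pw+w''''=0$ with these homogeneous conditions, where $\Re p\ge0$ and $p\ne0$. Integration by parts gives $\sum_i\int(p|w_i|^2+|w_i''|^2)=0$, so $w=0$. Hence the complementary condition holds, and the claim is Solonnikov's theorem \cite[Thm.~4.9]{Sol}.
\end{proof}

Let $X_0\subset X$ be the closed subspace, of finite codimension, of initial values compatible with $\tilde f=0$, $\tilde g=0$. For the corresponding solutions put
\[
(S(\sigma)v^0)(\xi)=s^{-2}v(\tau,s\xi),\qquad s=e^{-\sigma}.
\]
This is a semigroup of bounded operators on $X_0$. Denoting $\pa_\sigma$ by a dot, its trajectories solve
\begin{equation}\label{ss}
\dot v=-v''''-\xi v'+2v ,
\end{equation}
with the homogeneous boundary conditions of \eqref{lin} for $s=1$. The symmetries of \eqref{model} give the four eigenfunctions
\begin{equation}\label{modes}
\bU',\qquad\xi\bU'-2\bU,\qquad(1,1,1),\qquad(\xi,\xi,\xi),
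\end{equation}
with eigenvalues $1,4,2,1$.

\begin{teo}[Linear stability]\label{linstab}
There is a bounded projection $\Pi$ of $X_0$ onto the span of \eqref{modes}, commuting with $S$, such that $\|S(k)(1-\Pi)\|\to0$ as $k\to\infty$, $k\in\mathbb N$.
\end{teo}

\section{Proof of Theorem \ref{linstab}}\label{sec:lin}

\subsection{Reduction to finitely many modes}

Write $v=v^\natural+v^\flat$, where $v^\natural$ solves $\pa_\tau v^\natural+\pa_x^4v^\natural=0$ on $\R$ with the extended initial value. Convolution with the fundamental solution bounds $|\pa_x^4v^\natural(\tau)|_0$, and the local $C^4$-norms of $v^\natural(\tau)$, by $C\|v^0\|_X$ uniformly in $\tau\le\frac14$. Let $q$ be the Taylor polynomial of degree two of $v^\natural(\tau)$ at $x=0$. Since $\jb{s\xi}\ge s\jb\xi$,
\[
\|s^{-2}(v^\natural-q)(\tau,s\,\cdot)\|_X\le Cs^{1/4}\|v^0\|_X ,
\]
with $C$ independent of $s$.

The map $v^0\mapsto q$ has finite rank. The function $v^\flat$ has zero initial value and is driven by boundary data only. So the proof of Lemma \ref{schauder} applies to it with any polynomial weight. By local parabolic regularity, all derivatives of $v^\flat(\tau)$ decay rapidly for $\tau>0$, with bounds in terms of $\|v^0\|_X$. Hence $v^0\mapsto v^\flat(\tau,s\,\cdot)$ is compact into $X$.

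Composing with a bounded projection $\Pi_0:X\to X_0$, we see that $S(k)$ is a compact operator plus an operator of norm at most $Ce^{-k/4}$. The essential spectral radius of $S(1)$ is therefore less than one. Let $\Pi$ be the Riesz projection for the part of the spectrum of modulus at least one. Its range $\cU$ has finite dimension, and $\|S(k)(1-\Pi)\|\to0$.

On $\cU$ we have $S(\sigma)=e^{\sigma L}$, where all eigenvalues $z$ of $L$ satisfy $\Re z\ge0$. Since $\cU=S(1)\cU$, its elements are smooth, and their derivatives of order at least four are $O(\jb\xi^{-7/4})$. System \eqref{lin} decouples, so that $\cU=\cU^-\oplus\cU^+$, where $\cU^-$ corresponds to $v^-$ and $\cU^+$ to $(v^+,v_3)$. Each summand contains two of the functions \eqref{modes}. It remains to show that each has dimension at most two.

\subsection{Perturbations of the lens}

We construct an indefinite Lyapunov function, as in the inertia theorem of \cite{OS}.

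\begin{lemma}
$\dim\cU^-\le2$.
\end{lemma}

\begin{proof}
Let $g(\sigma,\xi)$ be a real trajectory in $\cU^-$. In this proof a subscript $k$ on $g$ or $\psi$ denotes $\pa_\xi^k$, and integrals are over $(-\beta,\infty)$. Let $x$ and $y$ be the values of $g$ and $g_1$ at $\xi=-\beta$. At this point, \eqref{lin} and \eqref{ss} give
\begin{equation}\label{jets}
g_2=-\rho x,\qquad g_3=\beta x+\rho y,\qquad g_{k+4}=\beta g_{k+1}+(2-k)g_k-\dot g_k .
\end{equation}
The function $\psi=\dot g-3\ii g$ also solves \eqref{ss}. Put
\[
\phi=\psi_4-\ii\psi_3,\qquad E=\frac12\int\big(|\phi|^2+|\psi_3|^2\big),\qquad
J(w)=\Big(\Re(\bar ww'''-\bar w'w'')-\frac\beta2|w|^2\Big)\Big|_{\xi=-\beta}.
\]
Applying $\pa_\sigma+\pa_\xi^4+\xi\pa_\xi$ to $\psi_3$ gives $-\psi_3$, and applying it to $\phi$ gives $-\frac32\phi-\frac12(\psi_4+\ii\psi_3)$. The decay noted above allows us to integrate by parts, and we find
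\[
\dot E=-\int\Big(|\phi''|^2+|\phi|^2+|\psi_5|^2+\tfrac12|\psi_4|^2\Big)+J(\phi)+J(\psi_3).
\]
Expanding $\int|\phi''+\sqrt2\phi'+\phi|^2\ge0$ and $\int|\psi_5+\psi_4/\sqrt2|^2\ge0$ yields $\dot E\le-N$, where
\[
N=\Big(\sqrt2|\phi|^2+2\Re\bar\phi\phi'+\sqrt2|\phi'|^2+\tfrac1{\sqrt2}|\psi_4|^2\Big)\Big|_{\xi=-\beta}-J(\phi)-J(\psi_3).
\]
With the notation $[a,b]=3(a\dot b-\dot ab)$ we have $N=9N_0(g)+N_0(\dot g)+N_1$, where by \eqref{jets}
\begin{align*}
N_0(g)&=(\sqrt2+\beta)g_3^2+(\tfrac5{\sqrt2}+\tfrac\beta2)g_4^2+\sqrt2g_5^2+2g_3g_4+4g_4g_5-2g_3g_6+g_5g_6-g_4g_7\\
&=3.121x^2+7.681xy+25.856y^2-15.214x\dot x+5.409x\dot y-29.562y\dot x-7.907y\dot y\\
&\quad+1.631\dot x^2-1.373\dot x\dot y+1.414\dot y^2,\\
N_1&=-2\sqrt2\big([g_3,g_4]+[g_4,g_5]\big)-2[g_3,g_5]-2[g_4,g_6]-[g_3,\dot g_3]\\
&=-37.684[x,y]-2.344[x,\dot x]+4.785[x,\dot y]-12.284[y,\dot x]+1.746[y,\dot y]-2.828[\dot x,\dot y].
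\end{align*}
Now define
\[
B=-42x^2-52xy+34y^2-17x\dot x+20x\dot y-53y\dot x-12y\dot y-10\dot x\dot y-2\dot y^2 .
\]
In the variables $(x,y,\dot x,\dot y,\ddot x,\ddot y)$ the quadratic form $N-\dot B$ has the symmetric matrix
\[
\begin{pmatrix}
28.09&34.56&-26.46&-6.19&4.985&-2.822\\
&232.70&-50.50&-69.58&8.074&8.620\\
&&41.83&25.41&-7.607&3.462\\
&&&45.34&-5.539&-1.953\\
&&&&1.631&-0.687\\
&&&&&1.414
\end{pmatrix}.
\]
Eliminating the variables from last to first gives the pivots $1.4$, $1.3$, $10.2$, $6.3$, $23$, $2.7$. The matrix is thus positive definite, and
\[
\frac d{d\sigma}(E+B)\le-c(x^2+y^2)\qquad\text{for some }c>0 .
\]

The trajectories with $x\equiv y\equiv0$ form an invariant subspace. By \eqref{jets}, an eigenfunction in this subspace has zero Cauchy data at $-\beta$, so the subspace is trivial. Trajectories are analytic in $\sigma$. Hence the quadratic form $E+B$ strictly decreases along every nonzero trajectory. This excludes stationary and periodic trajectories, so $L$ has no eigenvalue with $\Re z=0$ on $\cU^-$. All trajectories therefore tend to zero as $\sigma\to-\infty$, and $E+B$ is negative definite on $\cU^-$.

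On the other hand, $\pa_\xi|\psi_3|^2=2\Re\bar\psi_3\phi$, which gives $E\ge\frac12|\psi_3(-\beta)|^2$. On the subspace $\{x=\dot x=0\}$, which has codimension at most two, we obtain
\[
E+B\ge\tfrac12\rho^2(\dot y^2+9y^2)+34y^2-12y\dot y-2\dot y^2\ge66y^2-12y\dot y+1.6\dot y^2\ge0 .
\]
So this subspace is trivial.
\end{proof}

\subsection{Perturbations of the angle with the third curve}

Let $K(\eta)=2\int_\R e^{\ii p\eta-p^4/4}dp$. For $0<s<1$ and $m=0,1,2,3$ put $\ell=(1-s^4)^{1/4}$ and
\[
\varphi_m(s)=\ell^{-1-m}K^{(m)}\big(\beta(1-s)/\ell\big),\qquad\Phi_m(z)=\int_0^1s^{z-1}\varphi_m(s)\,ds .
\]
Since $K$ is even, the $\varphi_m$ are integrable at $s=1$. The $\Phi_m$ extend meromorphically to $\Re z>-1$, with one simple pole at $z=0$. Define
\begin{equation}\label{defF}
\begin{aligned}
F_1&=(z-1)\Phi_0(z)-\beta\Phi_1(z),&F_2&=-\Phi_2(z),\\
F_3&=(z-1)\Phi_1(z+1)-\beta\Phi_2(z+1),\qquad&F_4&=6\pi+\Phi_3(z+1).
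\end{aligned}
\end{equation}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{evans}
The function $z(F_1F_4+F_2F_3)$ has no zero with $\Re z\ge0$.
\end{lemma}

\begin{lemma}
$\cU^+$ consists of the affine functions.
\end{lemma}

\begin{proof}
Regard $(v^+,v_3)$ as one continuous function $v$ on $\R$. If the claim fails, there are $z$ with $\Re z\ge0$ and a non-affine $v$ in the complexification of $\cU^+$ such that $Lv-zv$ is affine. Then $w=v''$ is $O(\jb\xi^{1/4})$, vanishes at $-\beta$, and solves $w''''+\xi w'+zw=0$ away from $-\beta$.

Let $j$ and $k$ be the jumps of $w'$ and $v'$ at $-\beta$. The equation for $v$ and its derivative show that $w''$ and $w'''$ jump by $\beta k$ and $(1-z)k$. Thus
\begin{equation}\label{dist}
w''''+\xi w'+zw=j\,\delta_{-\beta}''+\beta k\,\delta_{-\beta}'+(1-z)k\,\delta_{-\beta}
\end{equation}
in the sense of distributions. By the condition $2(v^+)'''=v_3'''$, the mean of the two one-sided limits of $w'$ is $-\frac32j$.

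Off the origin, the Fourier transform of a solution of the homogeneous equation is a multiple of $|p|^{z-1}e^{p^4/4}$. A tempered solution is therefore a polynomial, and it is constant if it grows sublinearly. The semigroup generated by $-\pa_\xi^4-\xi\pa_\xi$ on $\R$ has the kernel $(4\pi\ell)^{-1}K((s\xi-\xi')/\ell)$, where $s=e^{-\sigma}$. For $z\ne0$ it follows that
\[
4\pi w(\xi)=\int_0^1s^{z-1}\big(j\ell^{-3}K''+\beta k\ell^{-2}K'+(1-z)k\ell^{-1}K\big)\Big(\frac{s\xi+\beta}\ell\Big)\,ds .
\]
If $\Re z=0$ the integral is defined by analytic continuation, and it grows at most logarithmically in $\xi$.

We evaluate this formula and its derivative at $\xi=-\beta$. Since $K'''$ is odd, the value of the differentiated integral there is the mean of its one-sided limits, as for the double layer potential of the heat equation. We obtain
\[
jF_2+kF_1=0,\qquad jF_4-kF_3=0 .
\]
If $z=0$, testing \eqref{dist} with $K$ shows that the residue of $jF_2+kF_1$ at $0$ vanishes. The integral then converges and represents $4\pi w$ up to a constant, so the second equation still holds. In all cases Lemma \ref{evans} gives $j=k=0$. Hence $w=0$ and $v$ is affine, a contradiction.
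\end{proof}

This completes the proof of Theorem \ref{linstab}.

\section{The singularity of the geometric problem}\label{sec:geo}

\subsection{Set-up}

\paragraph{Graphs.}
Choose smooth reference curves $\gamma_i$, parametrized by arc length, with $\gamma_i(x)=(x,0)$ for $|x|\le1$. They end at $P_i$, at a parameter $x>2$ for $i=1,2$ and $x<-2$ for $i=3$, and are straight near $P_i$. We write the moving curves as normal graphs $\gamma_i+u_i\nu_i$ starting at $x=a(t)$. There is $\eta_0\in(0,1)$ such that for $\|u_i\|_{C^1}\le\eta_0$ equation \eqref{flow} becomes a uniformly parabolic equation
\begin{equation}\label{outer}
\pa_tu_i+\mathfrak a_i(x,u_i,u_i')\,u_i''''=\mathfrak b_i(x,u_i,u_i',u_i'',u_i''')
\end{equation}
with smooth coefficients, and $u_i=u_i''=0$ at the end-points. For $|x|\le1$, with $p=u_i'$, it reads
\begin{equation}\label{graph}
\pa_tu_i=-\frac{u_i''''}{(1+p^2)^2}+\frac{10p\,u_i''u_i'''}{(1+p^2)^3}+\frac{(\frac52-15p^2)(u_i'')^3}{(1+p^2)^4}+\frac{\lambda_iu_i''}{1+p^2}.
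\end{equation}
At the junction we have $u_1=u_2=u_3$ and $u_i''=0$. Let $\vartheta_i$ be the angle between the $i$-th graph and any fixed direction, and let $k_i=u_i'''/(1+(u_i')^2)^2$. Then the last condition in \eqref{bc} is
\begin{equation}\label{force}
\sum_i\varsigma_i(k_i\cos\vartheta_i-\lambda_i\sin\vartheta_i)=0,\qquad\sum_i\varsigma_i(k_i\sin\vartheta_i+\lambda_i\cos\vartheta_i)=0 .
\end{equation}

\paragraph{Steps.}
Let $d>0$ be small and $\chi(x)=\zeta(2x/d)$. Thus $\chi=1$ for $|x|\le d$ and $\chi=0$ for $|x|\ge2d$. We extend $\chi u_i$ by zero to a half-line.

The evolution is divided into steps $j=0,1,\dots$, starting at $t_0=0$. Step $j$ is described by a scale $r_j$, a centre $b_j$ and an affine function $l_j$ of slope $m_j$. With $\mu_j=(1+m_j^2)^{1/2}$ we set
\begin{equation}\label{resc}
t=t_j+(\mu_jr_j)^4\tau,\qquad x=b_j+r_j\xi,\qquad\hat u_i(\tau,\xi)=\frac{\chi u_i-l_j}{\mu_j^3r_j^2}.
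\end{equation}
The step ends at the time $t_{j+1}$ at which $s(\tau)=\theta$. Let $v$ be defined from $\hat u$ and its junction by \eqref{chart}, and let $\varepsilon_j=\|v(0)\|_X$.

The constants are chosen in the order $\theta,M,d,M_d,\bar\varepsilon,r_0$. We write $C$ for constants that are independent of $d$ and $r_0$, and $C_d$ for constants that are independent of $r_0$. We argue by continuity, on a time interval on which
\begin{equation}\label{boot}
\begin{gathered}
\tn v\le\bar\varepsilon\le1\ \text{ in each step},\qquad\|u_i\|_{C^1}\le\eta_0,\qquad|u_i''|\le M\ \text{ for }|x|\le d,\\
\|u_i\|_{C^{\frac{4+\alpha}4,4+\alpha}(\{|x|\ge d/2\})}\le M_d .
\end{gathered}
\end{equation}
We start with $b_0=0$ and $l_0=0$. The construction will give $r_{j+1}\le r_j/4$ and $|b_{j+1}-b_j|+|m_{j+1}-m_j|\le r_j$. Hence $a$, $b_j$ and $m_j$ are $O(r_0)$, and $t=O(r_0^4)$.

\subsection{The estimate for one step}

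\begin{lemma}\label{errors}
Assume \eqref{boot}. In step $j$, the function $\hat u$ solves \eqref{model} with right-hand sides $f,g$ such that
\[
|f|_0\le Cd\,\tn v+C_dr_j^{1/4},\qquad\|g\|\le Cr_j .
\]
\end{lemma}

\begin{proof}
We omit the index $j$. By \eqref{resc}, on $|x|\le d$,
\[
u'-m=\mu^3r\hat u',\qquad u''=\mu^3\hat u'',\qquad u'''=\mu^3r^{-1}\hat u''' .
\]
Measure $\vartheta_i$ from the direction $(1,m)$. At the junction,
\[
\vartheta_i=\mu r\hat u_i'+O(r^2),\qquad k_i=(\mu r)^{-1}\hat u_i'''(1+O(r)).
\]
Multiply the first equation in \eqref{force} by $\mu r$. The two equations then become the last two conditions in \eqref{model}, up to $r$ times smooth functions of $(r,m,\hat u',\hat u''')$. This bounds $g$.

On $|x|\le d$, equation \eqref{graph} gives
\[
f=\Big(1-\frac{\mu^4}{(1+p^2)^2}\Big)\hat u''''+r\,c_1\hat u''\hat u'''+r^2\big(c_2(\hat u'')^3+c_3\hat u''\big),
\]
where the $c_k$ are smooth functions of $(p,m)$. By \eqref{boot} we have, in the parabolic $C^\alpha$-norm on unit intervals,
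\[
\hat u''=O(1),\qquad p-m=O(r\jb\xi),\qquad\hat u^{(k)}=O\big(e^{-|\xi|}+\tn v\jb\xi^{9/4-k}\big)\quad(k=3,4).
\]
Since $r\jb\xi\le Cd$, the first two terms of $f$ contribute at most $Cr+Cd\tn v$ to $|f|_0$. The last one contributes at most $Cr^2(d/r)^{7/4}\le Cr^{1/4}$.

For $|x|\ge d/2$ we use $f=\mu r^2(\pa_t+\mu^{-4}\pa_x^4)(\chi u)$. By \eqref{boot} its local H\"older norms are at most $C_dr^2$. It vanishes for $|\xi|\ge3d/r$, so it contributes at most $C_dr^{1/4}$.
\end{proof}

\begin{lemma}\label{step}
There is $\theta\in(0,\frac18]$ such that the following holds for any $M$, if $d,\bar\varepsilon,r_0$ are small enough. Under \eqref{boot},
\begin{equation}\label{vest}
\tn v\le C\varepsilon_j+C_dr_j^{1/4}=:e_j
\end{equation}
in step $j$. If the step is completed, the parameters of the next one can be chosen so that
\begin{gather}
\varepsilon_{j+1}\le\tfrac12\varepsilon_j+C_dr_j^{1/4},\label{contr}\\
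|r_{j+1}-\theta r_j|+|b_{j+1}-b_j|+|m_{j+1}-m_j|\le Cr_j\varepsilon_j,\qquad|(l_{j+1}-l_j)(b_j)|\le Cr_j^2\varepsilon_j .\label{param}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{delta}, the $C^{1+\alpha/4}$-norm of $\delta$ is at most $C\tn v$. So \eqref{rhs} and Lemma \ref{errors} give
\[
|\tilde f|_0+\|\tilde g\|\le C(d+\bar\varepsilon)\tn v+C_dr_j^{1/4}=:R .
\]
Lemma \ref{schauder} now yields \eqref{vest}. The initial value $v^0$ satisfies the finitely many conditions defining $X_0$ up to an error $CR$. Hence $\|v^0-\Pi_0v^0\|_X\le CR$.

Take $\theta=e^{-k}$ with $k\in\mathbb N$. Apply Lemma \ref{schauder} to the difference between $v$ and the homogeneous solution with initial value $\Pi_0v^0$. At the end of the step we find $\theta^{-2}v(\theta\,\cdot)=v^u+v^s$, where
\[
v^u=S(k)\Pi\Pi_0v^0,\qquad\|v^s\|_X\le\|S(k)(1-\Pi)\Pi_0\|\,\varepsilon_j+CR .
\]
By Theorem \ref{linstab}, $v^u=c_1\bU'+c_2(\xi\bU'-2\bU)+c_3+c_4\xi$ with numbers $|c_i|\le C\varepsilon_j$. Consequently
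\[
\bU+v^u=e^{-2c_2}\bU(e^{c_2}\xi+c_1)+c_3+c_4\xi+O(\varepsilon_j^2),
\]
both in $X$ and in $C^6$ on compact intervals. We undo this symmetry by setting
\[
r_{j+1}=\theta e^{-c_2}r_j,\quad b_{j+1}=b_j-c_1r_{j+1},\quad l_{j+1}=l_j+\mu_j^3\theta r_j\big(c_3\theta r_j+c_4(x-b_j)\big).
\]
This gives \eqref{param}, and $\mu_{j+1}/\mu_j=1+O(r_j)$.

To estimate $\varepsilon_{j+1}$, we first solve \eqref{chart} for $\hat u$ and then apply \eqref{chart} in the new variables. On the smooth part $\bU+v^u$, Taylor's formula shows that the terms linear in the displacement of the junction cancel in each of these two operations. This part therefore contributes at most $C(\varepsilon_j+\|v^s\|_X)^2+Cr_j$.

The remainder $v^s$ is multiplied by a factor close to one and composed with a diffeomorphism of the half-line. This diffeomorphism is affine far out, and its derivative is $C^5$-close to one if $\bar\varepsilon$ is small. The $X$-norm of $v^s$ thus grows by at most a factor $C_*$ which is independent of $\theta$. Altogether,
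\[
\varepsilon_{j+1}\le C_*\|v^s\|_X+C(\varepsilon_j+\|v^s\|_X)^2+Cr_j .
\]
By Theorem \ref{linstab} we can fix $k\ge3$ with $C_*\|S(k)(1-\Pi)\Pi_0\|\le\frac14$. Then \eqref{contr} follows for small $d,\bar\varepsilon,r_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\paragraph{Initial data.}
Start from $u^0=\chi(x)r_0^2\bU(x/r_0)$ and $a=-\beta r_0$. These graphs satisfy the conditions at the end-points, the concurrency condition and $u_i''=0$ at the junction. They satisfy (NC) because $U'(-\beta)\ne0$.

By the computation in Lemma \ref{errors}, the rescaled conditions \eqref{force} hold up to $O(r_0)$. They are affine in $(\hat u_1''',\hat u_3''')$, with a matrix whose determinant is $AU'(-\beta)+O(r_0)$. So we can satisfy them exactly by adding $O(r_0)$ multiples of $\zeta(\xi)(\xi+\beta)^3$ to $\hat u_1$ and $\hat u_3$.

The remaining admissibility condition says that, for some number $a'$, the three values $\pa_tu_i+a'u_i'$ computed from \eqref{graph} agree at the junction. The first two values determine $a'$. Since $u^*$ solves \eqref{model}, the third can be matched by adding an $O(r_0)$ multiple of $\zeta(\xi)(\xi+\beta)^4$ to $\hat u_3$.

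We obtain a smooth admissible triod with
\[
\varepsilon_0\le C_dr_0^{1/4},\qquad\|u^0\|_{C^1}\le Cd,\qquad\|u^0\|_{C^2}\le C,\qquad\|u^0\|_{C^{4,\alpha}(\{|x|\ge d/4\})}\le C_d .
\]
Let $\mathcal O$ be a $C^{4,1/2}$-neighbourhood of it among the admissible triods, so small that these bounds persist with doubled constants. Consider a maximal solution starting in $\mathcal O$.

\paragraph{Improvement of the bounds.}
As long as \eqref{boot} holds, \eqref{contr} and $r_{j+1}\le r_j/4$ give
\begin{equation}\label{decay}
\varepsilon_j+e_j\le C_d\,2^{-j/2}r_0^{1/4}.
\end{equation}
For small $r_0$ this improves the first bound in \eqref{boot}.

For the other bounds we use that the curves hardly move away from the junction. For $|\xi|\ge4$ we have $\hat u=u^*+v$. Hence, in each step,
\begin{equation}\label{frozen}
\hat u(\tau)-\hat u(0)=O(\jb\xi^{-7/4})\quad\text{in }C^{\frac{4+\alpha}4,4+\alpha}\text{ on unit intervals in }|\xi|\ge4 ,
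\end{equation}
with a constant independent of $M$ and $M_d$.

Fix $(t,x)$ with $|x|\le d$. Consider the last step $j$, up to time $t$, for which $|x-b_j|\le5r_j$. During that step $|u''|$ is bounded at $x$, because $\tn v\le1$. If there is no such step, we use the initial bound. In each later step, \eqref{frozen} shows that $u''(\cdot,x)$ changes by at most $C(r_j/|x-b_j|)^{7/4}$. The quotient $r_j/|x-b_j|$ is at least halved from one such step to the next. Thus $|u''|$ is bounded by a constant independent of $M$ and $d$, and we let $M$ be twice this constant. Integrating from the junction gives $\|u_i\|_{C^1}\le Cd<\eta_0/2$ on $|x|\le d$.

Next let $k\le3$. On $d/4\le|x|\le d$, \eqref{frozen} bounds the $C^{\alpha/4,\alpha}$-norm of $\pa_x^k(u-u(t_j))$ in step $j$ by
\[
Cr_j^{-1-\alpha}(r_j/d)^{7/4}\le C_dr_j^{1/2}.
\]
These bounds sum to $C_dr_0^{1/2}$. On $|x|\ge d/2$, the same norm of $\pa_x^k(u-u^0)$ is at most $CM_dt^{\alpha/4}$ by \eqref{boot}. So this norm is as small as we wish on all of $|x|\ge d/4$, once $r_0$ is small. In particular, the $C^1$-bound is improved there too.

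Multiply $u_i$ by a cut-off which vanishes for $|x|\le d/4$ and equals one for $|x|\ge d/2$. By \eqref{outer} the product solves a linear parabolic problem whose coefficient and right-hand side involve at most three derivatives of $u_i$. Their H\"older norms are thus bounded independently of $M_d$. The Schauder estimate \cite[Thm.~4.9]{Sol} bounds the last norm in \eqref{boot} independently of $M_d$, and we let $M_d$ be twice this bound.

\paragraph{Continuation.}
All inequalities in \eqref{boot} have now been strictly improved. The norms depend continuously on the final time, because the solution is smooth for $t>0$ and has H\"older exponent $\frac12>\alpha$ at $t=0$. At the beginning of a step, the equation in \eqref{lin} and the time derivative of \eqref{delta} express $\pa_\tau\delta$ and $\pa_\tau v$ through $v^0$. So $\tn v$ starts below $Ce_j<\bar\varepsilon$.

Within each step the lengths are bounded from below, and so is the angle between the first two curves, which is comparable to $r_j$. By the continuation criterion of \cite{DLPlong} recalled in the introduction, the flow does not stop. Hence all steps are completed, and \eqref{boot} holds on $[0,T)$, where $T=\lim t_j<\infty$. This proves the first assertion of the theorem.

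\paragraph{Asymptotics.}
By \eqref{param} and \eqref{decay}, we have $r_{j+1}/r_j\to\theta$, and the limits $b_\infty$ and $m_\infty$ exist, with
\[
|b_j-b_\infty|+|m_j-m_\infty|=o(r_j).
\]
Summing $t_{j+1}-t_j=\frac14(1-\theta^4)(\mu_jr_j)^4$ shows that in step $j$
\[
r=(4(T-t))^{1/4}=\mu_jr_js(\tau)(1+o(1)).
\]
Moreover $\tn v\to0$, and hence $\delta\to0$ and $\pa_\tau\delta\to0$. Put $e=(1,m_\infty)/\mu_\infty$. Since $a=b_j+r_j(\delta-\beta s)$, and since $\pa_tu_i=O(r^{-2})$ at the junction, the second assertion follows.

On bounded sets of $\xi$, the coordinates along $e$ and $e^\perp$ are $\mu_jr_j(\xi+o(1))$ and $(\mu_jr_j)^2(\hat u+o(1))$, up to a translation and with errors small in $C^4$. This gives the third assertion. In particular $nc\to0$ as $t\nearrow T$, so $T$ is the maximal existence time. \qed

\appendix
\section{Supporting estimates: proof of Lemma \ref{evans}}\label{app}

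We show that $H=F_1+F_2F_3/F_4$ avoids $(-\infty,0]$ on the imaginary axis, and then apply the argument principle.

\paragraph{Series.}
The even function $K$ satisfies $K'''=\eta K$, with
\[
K(0)=\sqrt2\,\Gamma(\tfrac14)=5.1274,\qquad K''(0)=-2\sqrt2\,\Gamma(\tfrac34)=-3.4660 .
\]
Its Taylor series gives $K>0$ on $[0,\beta]$ and
\[
K(\beta)=2.83270,\qquad K'(\beta)=-2.91203,\qquad K''(\beta)=-0.32173 .
\]
Expanding $K$ and the powers of $\ell$, and using Pochhammer symbols, we get
\[
\Phi_m(z)=\sum_{n\ge0}\frac{(-\beta)^nK^{(m+n)}(\beta)}{n!\,(z+n)}+R_m(z),\qquad
R_m(z)=\sum_{\substack{n\ge0\\m+n\text{ even}}}K^{(m+n)}(0)\beta^n\sum_{j\ge1}\frac{(\frac{m+n+1}4)_j}{j!\,(z+4j)_{n+1}} .
\]
The inner sum equals $\frac1{n!}\int_0^1s^{z-1}(1-s)^n(\ell^{-m-n-1}-1)\,ds$, and can be evaluated by Beta functions. Let $R_m^*$ be the same series with $|K^{(m+n)}(0)|$ in place of $K^{(m+n)}(0)$. Since the integrands are positive, each derivative of $R_m$ is bounded on $\Re z\ge k$ by the modulus of the corresponding derivative of $R_m^*$ at $k$. We have the following values, where the last three rows are upper bounds.
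\[
\begin{array}{c|rrrrrr}
(m,k)&(0,0)&(1,0)&(2,0)&(1,1)&(2,1)&(3,1)\\\hline
R_m(k)&0.6115&-0.2400&-3.0544&-0.1801&-2.8911&0.6167\\
R_m'(k)&-0.081&0.077&0.187&0.046&0.143&-0.126\\
R_m^*(k)&0.70&0.28&3.29&0.20&3.04&0.68\\
|(R_m^*)'(k)|&0.13&0.11&0.32&0.06&0.21&0.16\\
\frac12(R_m^*)''(k)&0.04&0.04&0.08&0.02&0.04&0.05
\end{array}
\]
Each $F_i$ is the sum of a constant, a series $\sum_nc_n/(z+n)$, and the terms of \eqref{defF} with $R_m$ in place of $\Phi_m$. The constants are $K(0),0,0,6\pi$. The coefficients are as follows, and $\sum_{n\ge9}|c_n|<0.07$ in each row.
{\small\[
\begin{array}{c|rrrrrrrrr}
n&0&1&2&3&4&5&6&7&8\\\hline
F_1&0.8644&-7.9127&-2.9019&4.5321&1.3244&-0.9022&-0.2447&0.0958&0.0254\\
F_2&0.3217&4.5659&0.6966&-2.1257&-0.3898&0.3653&0.0712&-0.0346&-0.0070\\
F_3&0&6.2325&4.5714&-10.7092&-4.1728&3.5533&1.1565&-0.5279&-0.1601\\
F_4&0&3.5964&1.0974&-5.0230&-1.2281&1.4385&0.3363&-0.1909&-0.0444
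\end{array}
\]}

\paragraph{Monotonicity.}
Let $\eta=\beta(1-s)/\ell$ and $q=s^3/(1+s+s^2+s^3)$. Then $\eta'=-\beta(1-q)/\ell<0$ and $\eta\le\beta(1-s)^{3/4}$. On $[0,\beta]$ the function $K''$ is negative and increasing. Hence $\varphi_3>0$, and $-\varphi_2$ is positive and increasing. Furthermore,
\[
\varphi_1'=\beta\ell^{-3}\big((1-q)|K''(\eta)|-2q|K'(\eta)|/\eta\big)\ge0 .
\]
Indeed, $q/(1-q)\le s^2/3$ and $|K'(\eta)|/\eta\le3.47$, whereas $K'''\le K(0)\eta$ gives
\[
|K''(\eta)|\ge\max\{0.32,\ 3.46-4.14(1-s)\}\ge2.32s^2 .
\]
Since $\varphi_1(1)=0$, we have $(z+1)\Phi_1(z+1)=-\int_0^1s^{z+1}\varphi_1'\,ds$. For $\Re z\ge0$ we also have $|z-1|\le|z+1|$, and we conclude that
\begin{equation}\label{sup}
|F_2|\le\frac{0.322}{|z|}+7.25,\qquad|F_3|\le F_3(0)<8.58,\qquad|F_4|\ge6\pi-\Phi_3(1)>15.75 .
\end{equation}

\paragraph{A rational approximation.}
Let $z=\ii\omega$ with $\omega>0$, and write $F_i=c_0/z+c_1/(z+1)+h_i(z)$. We have $|\frac n{z+n}-\frac3{z+3}|\le\frac{|n-3|}{n+3}$. Hence $\sum_{n\ge2}c_n/(z+n)$ differs from its first-order Taylor polynomial at $0$ by at most
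\[
\omega^2\Big(\Big|\sum_{n\ge2}\frac{c_n}{n^3}\Big|+\sum_{n\ge2}\frac{|c_n|\,|n-3|}{n^3(n+3)}\Big).
\]
Together with the two tables, this gives $|h_i(z)-h_i(0)-h_i'(0)z|\le M_i\omega^2$, where
\[
\begin{array}{c|rrrr}
i&1&2&3&4\\\hline
h_i(0)&5.006&2.676&2.338&-0.503\\
h_i'(0)&0.774&-0.116&-0.262&0.172\\
M_i&0.50&0.11&0.42&0.14
\end{array}
\]
For $i=2,3,4$, let $\tilde F_i$ be $F_i$ with $h_i$ replaced by $h_i(0)$. Then
\[
G:=\frac{\tilde F_3}{\tilde F_4}=0.1274+\frac{0.3147}{z+1.1960},\qquad|G|\le0.391 .
\]
The poles of $F_1$ and $\tilde F_2G$ at $z=-1$ cancel exactly, because their residues are $\pm\beta K^{(5)}(\beta)$. Therefore
\begin{equation}\label{Happrox}
H=\frac{0.990}z+0.341-\frac{6.573}{z+1.1960}+h_1(z)+\mathcal R ,
\end{equation}
where
\[
\mathcal R=(F_2-\tilde F_2)G+\frac{F_2}{F_4}\big(F_3-\tilde F_3-G(F_4-\tilde F_4)\big).
\]
By \eqref{sup} and the last table,
\[
|\mathcal R|\le0.391(0.12\omega+0.11\omega^2)+\frac{(0.322+7.25\omega)(0.341+0.475\omega)}{15.75}\le0.01+0.22\omega+0.27\omega^2 .
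\]

For larger $\omega$ we also need
\begin{equation}\label{hlow}
\Re h_1\ge3.65+\frac{1.6\,\omega^2}{16+\omega^2}.
\end{equation}
To see this, note that $\Re\frac n{z+n}$ increases with $n$ and lies in $[0,1]$. All sums $\sum_{n\ge N}c_n/n$ with $N\ge2$ exceed $-0.21$. Summation by parts gives $\Re\sum_{n\ge2}c_n/(z+n)\ge-0.21$. The part $n=0$ of $(z-1)R_0$ has real part
\[
K(0)\sum_{j\ge1}\frac{(\frac14)_j}{j!}\Big(-\frac1{4j}+\Big(1+\frac1{4j}\Big)\frac{\omega^2}{16j^2+\omega^2}\Big)\ge-0.653+\frac{1.6\,\omega^2}{16+\omega^2}.
\]
Since $|z-1|\le|z+4j|$, the rest of $(z-1)R_0$ has modulus at most $\beta R_1^*(1)\le0.254$. Finally $\beta|R_1|\le0.356$. Adding the constant $K(0)$ gives \eqref{hlow}.

\paragraph{The imaginary axis.}
We distinguish four ranges.
\begin{itemize}
\item For $0<\omega\le0.4$, \eqref{Happrox} gives
\[
\Im H\le-\frac{0.98}\omega+\frac{6.58\,\omega}{1.43+\omega^2}+0.01+\omega+0.77\omega^2 .
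\]
The right-hand side is increasing, and it is below $-0.25$ at $\omega=0.4$.

\item For $0.16\le\omega^2\le2$, \eqref{Happrox} and $\omega\le0.2+1.25\omega^2$ give
\[
\Re H\ge5.286-\frac{7.87}{1.43+\omega^2}-1.045\omega^2 .
\]
The right-hand side is concave in $\omega^2$ and exceeds $0.16$ at both ends.

\item For $2\le\omega^2\le9$, \eqref{Happrox}, \eqref{hlow} and $\omega\le1+\omega^2/4$ give
\[
\Re H\ge3.76+\frac{1.6\,\omega^2}{16+\omega^2}-\frac{7.87}{1.43+\omega^2}-0.325\omega^2 .
\]
The right-hand side is concave in $\omega^2$ and exceeds $0.6$ at both ends.

\item For $\omega\ge3$, \eqref{hlow} gives $\Re F_1\ge3.4$. Moreover $|F_2|\le\sum_n|c_n|(n^2+9)^{-1/2}+3.29\le5.71$. By \eqref{sup}, $|F_2F_3/F_4|\le3.2$, and so $\Re H>0$.
\end{itemize}
Since $H(\bar z)=\overline{H(z)}$, the function $H$ avoids $(-\infty,0]$ on $\ii\R\setminus\{0\}$.

\paragraph{Conclusion.}
By \eqref{sup}, $H$ is holomorphic on $\{\Re z\ge0\}\setminus\{0\}$. At $0$ it has a simple pole with positive residue. As $|z|\to\infty$ in the half-plane,
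\[
H=\tfrac14K(0)(z-1)\,\mathrm B(\tfrac z4,\tfrac34)+O(1)=c\,z^{1/4}+O(1),\qquad c>0 .
\]
Thus $H$ avoids $(-\infty,0]$ on the boundary of $\{\Re z>0,\ \epsilon<|z|<1/\epsilon\}$ for all small $\epsilon$. By the argument principle it has no zeros in this set. Hence $zHF_4$ does not vanish for $\Re z\ge0$. \qed

\end{document}
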